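\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Quartic Thue equations with $J=0$]{Totally real quartic Thue equations with $J=0$ have at most five solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an irreducible integral binary quartic form that splits over $\R$ and has vanishing $J$-invariant. Akhtari proved that $|F(x,y)|=1$ has at most $12$ integer solutions up to sign. We prove that it has at most $5$, and at most $4$ outside an effectively bounded finite set of equivalence classes. Forms with $4$ solutions exist.
\end{abstract}

\maketitle

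\section{Introduction}

Let $F=a_0x^4+a_1x^3y+a_2x^2y^2+a_3xy^3+a_4y^4\in\Z[x,y]$. Its invariants are
\[
I=a_2^2-3a_1a_3+12a_0a_4,\qquad
J=2a_2^3-9a_1a_2a_3+27a_1^2a_4-72a_0a_2a_4+27a_0a_3^2 .
\]
Throughout, $F$ is irreducible over $\Q$, splits over $\R$, and has $J=0$. Its discriminant is then $4I^3/27$. A \emph{solution} is a vector $v\in\Z^2$ with $|F(v)|=1$, where $v$ and $-v$ are identified. Let $N(F)$ be the number of solutions.

\subsection*{Previous results}
Krechmar proved in 1939 that $N(F)\le20$ when the discriminant is large (see \cite[\S1]{A}). Akhtari \cite[Theorem 1.1]{A} proved that $N(F)\le12$ always. To my knowledge this is still the best bound for these forms, even for large discriminant. Okazaki \cite{O2} announced the bound $12$ for all totally real quartic forms of large discriminant. Dethier \cite{D} obtained the bound $8$ for a disjoint class, the forms with $J=0$ and negative discriminant.

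In the other direction, $x^4-x^3y-6x^2y^2+xy^3+y^4$ has the four solutions $(1,0)$, $(0,1)$, $(1,2)$, $(-2,1)$. It belongs to the one-parameter family solved in \cite{CV,LP}.

\subsection*{New results}
As we recall in \S2, one can write uniquely
\[
F_{xy}^2-F_{xx}F_{yy}=9m\,q^2,\qquad q=ax^2+2bxy+cy^2,
\]
where $q$ is positive definite and $a,b,c$ are integers with $\gcd(a,b,c)=1$. Put $d=ac-b^2$. Then $m$ is a positive integer and $I=3md$.

\begin{thm}\label{main}
Let $F$ be an irreducible integral binary quartic form that splits over $\R$ and has $J=0$.
\begin{enumerate}
\item[(a)] $N(F)\le5$.
\item[(b)] There is an effectively computable absolute constant $I_0$ such that $N(F)\le4$ whenever $I\ge I_0$.
\item[(c)] $N(F)\le4$ whenever $d=1$ or $m\ge300\sqrt d$.
\end{enumerate}
\end{thm}

So the maximum of $N(F)$ is $4$ or $5$, and only finitely many $GL_2(\Z)$-classes can have five solutions. We do not decide whether such a class exists, and we do not compute $I_0$.

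\subsection*{Method}
We use the hypergeometric method of Thue and Siegel, as do Evertse \cite{E} and Akhtari \cite{A}. In \cite{A} the four roots of $F$ are treated separately. Here we compare solutions near \emph{different} roots, and apply the Pad\'e approximants to two roots at once. We combine this with Okazaki's idea \cite{O1,AO} of bounding from below the area of a triangle in a logarithmic lattice. This leaves at most three solutions for each of two pairs of roots. A cross-ratio argument then excludes six solutions. Linear forms in logarithms are used only for (b).

We use one published computation: $N(F)\le4$ if $I\le135$ \cite[section ``Forms with small discriminant'']{A}. So from \S3 onwards we assume
\[
md\ge46,\qquad\text{and we put}\quad L=\log(md).
\]

\section{A normal form}

Since $J=0$, the four real roots of $F$ form a harmonic quadruple. Hence there are real linear forms $\alpha,\beta$ such that, with $\zeta=\alpha+i\beta$, $U=\alpha^2-\beta^2$ and $V=2\alpha\beta$,
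\[
F=4\alpha\beta(\alpha^2-\beta^2)=\Im\zeta^4=2UV .
\]
Let $\Delta=|\det(\alpha,\beta)|$. By covariance,
\[
I=48\Delta^4,\qquad F_{xy}^2-F_{xx}F_{yy}=144\Delta^2|\zeta|^4 .
\]
If the square of a monic real polynomial has coefficients in a subfield of $\R$, then so does the polynomial. Therefore $|\zeta|^2=\lambda q$ with $\lambda>0$ and $q$ as in \S1, and
\begin{equation}\label{const}
\Delta=\lambda\sqrt d,\qquad \Delta^4=\frac{md}{16},\qquad \lambda^4=\frac m{16d},\qquad I=3md.
\end{equation}
For $v,v'\in\Z^2$ we have
\begin{equation}\label{pair}
\zeta(v)\overline{\zeta(v')}=\lambda\,(B+n\sqrt{-d}),\qquad q(v)q(v')=B^2+dn^2 .
\end{equation}
Here $B=B(v,v')\in\Z$ is the symmetric bilinear form with $B(v,v)=q(v)$, and $n=n(v,v')=\pm\det(v,v')$ with a fixed sign. Put $g=4\sqrt d\,\Re\zeta^4$.

\begin{lem}\label{arith}
\begin{enumerate}
\item[(i)] $m$ is an integer and not a square. Either $m\ge17$, or $m\in\{8,12\}$ and $q$ takes only even values.
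\item[(ii)] $g^2+16dF^2=mq^4$, and $g(v)\in\Z$ for all $v\in\Z^2$.
\item[(iii)] For primitive $v_0\in\Z^2$, the forms $U/U(v_0)$ and $V/V(v_0)$ are defined over $\Q(\sqrt m)$ and are conjugate.
\item[(iv)] $\gcd(q(v),d)=1$ for every solution $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a_j=\binom4jf_j$ and $z=\zeta(0,1)/\zeta(1,0)$. Then $f_j=\Im(\zeta(1,0)^4z^j)$ and $az^2-2bz+c=0$. Together with the leading coefficient of the Hessian, this gives
\begin{equation}\label{rec}
af_{j+2}-2bf_{j+1}+cf_j=0\quad(j=0,1,2),\qquad ma^2=16(f_1^2-f_0f_2).
\end{equation}
As $f_0,f_1\in\Q$, we have $\sqrt d\,\zeta(1,0)^4\in\Q(\sqrt{-d})$. So $g$ has rational coefficients. By \eqref{const} we have the identity in (ii), and also
\[
8\sqrt d\,U^2=\sqrt m\,q^2+g,\qquad 8\sqrt d\,V^2=\sqrt m\,q^2-g .
\]
Taking coordinates with $v_0=(1,0)$, we see that $U/U(v_0)$ and $V/V(v_0)$ are defined over $\Q(\sqrt m)$. Since $F$ is irreducible, the rational number $m$ is not a square, and (iii) follows.

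Let $\ell$ be a prime. Suppose first that $q$ takes a value prime to $\ell$, which is automatic for odd $\ell$. After a substitution in $SL_2(\Z_{(\ell)})$ we have $q=a(x^2+ey^2)$, where $a$ is an $\ell$-adic unit and $e=d/a^2$. By \eqref{rec},
\[
F=a_0(x^4-6ex^2y^2+e^2y^4)+a_1xy(x^2-ey^2),\qquad ma^2=a_1^2+16ea_0^2 .
\]
So $m\in\Z_{(\ell)}$, and $m$ is a square modulo $16$ if $\ell=2$. If $\ell$ divides both $d$ and $q(x,y)$, then it divides $x$, and hence $F(x,y)$.

In the remaining case $\ell=2$, $a=2a'$, $c=2c'$, and $b$ and $d$ are odd. One of $a'$, $c'$, $a'+b+c'$ is odd, so after a change of basis $a'$ is odd. By \eqref{rec},
\[
f_4\equiv b(b^2-2a'c')f_1/a'^3 \pmod{\Z_{(2)}} .
\]
Hence $f_1,f_2\in\Z_{(2)}$, and $m\in4\Z_{(2)}$.

This proves (iv). It also shows that $m$ is a nonsquare integer which is a square modulo $16$, unless $q$ is even-valued and $4\mid m$. This gives (i). Finally $g(v)$ is rational and its square is an integer, so (ii) follows.
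\end{proof}

\section{Pairs of solutions}

For a solution $v$ put $\varepsilon=F(v)$ and $X=|\zeta(v)|^4$, and write
\[
\theta=\arg\zeta(v)=j\pi/4+\delta,\qquad j\in\Z,\quad 0<|\delta|\le\pi/8,
\]
fixing a choice of $j$ if $|\delta|=\pi/8$. The class of $j$ modulo $4$ is the \emph{root} of $v$. The parity of $j$ is the \emph{side} of $v$. Two solutions on the same side with different roots are called \emph{opposite}. Replacing $(F,\zeta)$ by $(-F,e^{i\pi/4}\zeta)$ interchanges the sides. Quantities attached to solutions $v'$ or $v_i$ carry the same prime or subscript.

We have $X=1/\sin4|\delta|\ge1$. Equivalently,
\[
|\delta|=\frac{\psi(X)}{4X},\qquad \psi(X)=X\arcsin(1/X).
\]
The function $\psi$ decreases to $1$. In particular $|\delta'/\delta|\le X/X'$ if $X\le X'$. We shall use $\psi(48)<1.0001$ and the following bounds.
\[
\begin{array}{c|ccccc}
X&1&1.1&1.69&2.39&3\\\hline
\psi(X)^4<&6.09&2.5&1.32&1.134&1.081
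\end{array}
\]

Attach to $v$ the point
\[
p=(A,C)=\Bigl(\log\Bigl|\frac{\alpha(v)}{\beta(v)}\Bigr|,\ \log\Bigl|\frac{\alpha(v)+\beta(v)}{\alpha(v)-\beta(v)}\Bigr|\Bigr)\in\R^2 .
\]
Since $|2U(v)V(v)|=1$,
\begin{equation}\label{sinh}
\sinh|A|=2U(v)^2,\qquad \sinh|C|=2V(v)^2,\qquad \sinh|A|\sinh|C|=1.
\end{equation}
Let $T=\max(|A|,|C|)=\log\cot|\delta|$ and $t=\min(|A|,|C|)$. On the even side $T=|A|$, and the sign of $A$ distinguishes the two roots. The same holds for $C$ on the odd side. Also
\begin{equation}\label{T}
\sinh T\ge1,\qquad 2X=\sinh T+\frac1{\sinh T},\qquad 2X\le e^T\le4X,\qquad t\le\frac1{\sinh T}\le\frac1X .
\end{equation}

Now let $v,v'$ be distinct solutions. They are primitive, so $n\neq0$, and \eqref{pair} gives
\begin{equation}\label{prod}
XX'\ge XX'\sin^4(\theta-\theta')=\frac{md\,n^4}{16}\ge\frac{md}{16}.
\end{equation}
Call $v,v'$ \emph{twins} if $B=0$, that is, if $\zeta(v')=\pm i\zeta(v)$. A solution has at most one twin. By \eqref{pair} and Lemma \ref{arith}(iv), \emph{twins exist only if $d=1$}.

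\begin{lem}\label{pell}
Let $v,v'$ be distinct solutions that are not twins. Then $u=U(v')/U(v)$ is a unit of $\Q(\sqrt m)$, and
\begin{equation}\label{pelleq}
k^2-\tfrac14mB^2n^2=\varepsilon\varepsilon'\quad\text{for some }k\in\Q .
\end{equation}
The number $\rho=\max(u^2,u^{-2})$ exceeds $5.8$. If $v,v'$ are on the same side and $X\le X'$, then
\begin{equation}\label{ratio}
3\le\frac{m-2}2\le\frac{X'}X<mB^2n^2+2 .
\end{equation}
\end{lem}

\begin{proof}
Take coordinates with $v=(1,0)$. The monic factors $U/U(v)$ and $V/V(v)$ of $\varepsilon F$ have algebraic integer coefficients. By Lemma \ref{arith}(iii), $u$ is therefore a unit with conjugate $\varepsilon\varepsilon'/u$. Squaring the first equation of \eqref{pair} and taking imaginary parts gives
\[
V(v)U(v')-U(v)V(v')=\tfrac12\sqrt m\,Bn,
\]
that is, $u-\varepsilon\varepsilon'/u=\pm\sqrt m\,Bn$. This gives \eqref{pelleq}, with $2k$ the trace of $u$. It also gives $\rho+1/\rho=mB^2n^2\pm2\ge m-2\ge6$, so $\rho>5.8$.

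On one side, \eqref{sinh} gives $\sinh T'=\rho\sinh T$. Then \eqref{T} gives $\frac12(\rho+1/\rho)\le X'/X\le\rho$, which proves \eqref{ratio}.
\end{proof}

Call distinct solutions $v,v'$ \emph{comparable} if they are not twins, and either they are on the same side or $d=1$. For such a pair choose $\tau\in\Z[\sqrt{-d}]$ with $\tau e^{i(j-j')\pi/4}$ real, as follows: $\tau=1$ for the same root, $\tau=\sqrt{-d}$ for opposite solutions, and $\tau=1\pm i$ for different sides.

Comparable solutions have $\delta\ne\delta'$. Indeed, $\delta=\delta'$ would give $n=0$ in the first case and $B=0$ in the second. In the third it would give $q(v)=q(v')$ and $B=\pm n$, so $q(v)^2=2n^2$.

\begin{lem}\label{gap}
Let $v,v'$ be comparable with $X\le X'$, and put
\[
\kappa=\kappa(v,v')=\psi(X)^4(1+X/X')^4 .
\]
\begin{enumerate}
\item[(i)] If they are opposite, then $\kappa X'\ge16(m/d)B^4X^3$.
\item[(ii)] If they have the same root, then $\kappa X'\ge16mdX^3$ and $T'\ge3T$. If in addition $X'<48d$, then $X<1.1$.
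\item[(iii)] If $d=1$, then $\kappa X'\ge4mX^3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $XX'\sin^4(\delta-\delta')\le\kappa X'/(256X^3)$. By \eqref{pair}, the left side is $\lambda^4B^4$ for opposite solutions and $\Delta^4n^4$ for the same root. For different sides and $d=1$ it is $\lambda^4(B\pm n)^4/4$, and it is nonzero. The three lower bounds for $\kappa X'$ follow from \eqref{const}.

In (ii), \eqref{ratio} gives $\kappa<6.09(4/3)^4<19.3$. So $X'/X>16\cdot46/19.3>38$. Hence $\kappa<1.11\psi(X)^4$, and
\[
X'\ge14md\,X^3/\psi(X)^4\ge100X^3 .
\]
Thus $e^{T'}\ge200X^3\ge e^{3T}$ by \eqref{T}. If $X\ge1.1$, the same display gives $X'>7md>48d$.
\end{proof}

\section{Pad\'e approximation}

Let $\nu=1/4$. For $r\ge0$ define
\[
a_{r,k}=\binom{r+\nu}k\binom{r-\nu}{r-k},\qquad
S_r(\varphi)=\sum_{k=0}^ra_{r,k}e^{i(r-2k+\nu)\varphi},\qquad R_r=\Im S_r .
\]
These are the classical approximants to $(1-z)^{1/4}$, written on the unit circle. We prove the properties that we need.

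\begin{lem}\label{hyp}
For $|\varphi|\le\pi/2$,
\[
|S_r(\varphi)|\le\binom{2r}r,\qquad
\binom{2r}r4^{-r-1}|\sin\varphi|^{2r+1}\le|R_r(\varphi)|\le\tfrac14|\varphi|^{2r+1}.
\]
If $w=g\pm4\sqrt{-d}$ with $g\in\Z$, and $r\ge1$, then
\[
P_r(w):=\sum_ka_{r,k}w^{r-k}\bar w^k\in2\Z[\sqrt{-d}].
\]
\end{lem}

\begin{proof}
The $a_{r,k}$ are positive with sum $\binom{2r}r$, which gives the first bound. From
\[
\frac{a_{r-1,k}}{a_{r,k}}=\frac{(r+\nu-k)(r-k)}{r^2-\nu^2},\qquad
\frac{a_{r-1,k-1}}{a_{r,k}}=\frac{k(k-\nu)}{r^2-\nu^2}
\]
we get $r(r-2k+\nu)a_{r,k}=(r^2-\nu^2)(a_{r-1,k}-a_{r-1,k-1})$. Hence
\[
R_r'(\varphi)=-\frac{2(r^2-\nu^2)}r\,\sin\varphi\;R_{r-1}(\varphi),\qquad R_r(0)=0,\qquad R_0(\varphi)=\sin\frac\varphi4 .
\]
So the odd function $(-1)^rR_r$ is nonnegative on $[0,\pi/2]$, and both bounds for $R_r$ follow by induction. For the lower bound one uses
\[
\int_0^\varphi\sin^{2r}x\,dx\ge\frac{\sin^{2r+1}\varphi}{2r+1},\qquad
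\frac{2(r^2-\nu^2)}{r(2r+1)}\ge\frac14\cdot\frac{2(2r-1)}r .
\]

By Vandermonde's identity,
\[
P_r(w)=\sum_{l=0}^r\binom{r+\nu}l\binom{2r-l}r(\bar w-w)^lw^{r-l},\qquad \bar w-w=\mp8\sqrt{-d}.
\]
For $l\ge1$, the number $8^l\binom{r+\nu}l$ is integral at odd primes and has $2$-adic valuation $l-v_2(l!)\ge1$. For $l=0$ we use that $\binom{2r}r$ is even.
\end{proof}

\begin{prop}\label{pade}
Let $v,v'$ be comparable with $48d\le X\le X'$, and put $\gamma=X/(32.1d)$. Then there is an integer $s\ge1$ such that
\[
\gamma^{2s}\le d/31,\qquad X'\le(2X)^{2s+3}.
\]
In particular $d\ge70$ and $X<6d^{3/2}$.
\end{prop}

\begin{proof}
Write $g=g(v)$, $q=q(v)$ and $\sigma=\varepsilon\sqrt{-d}$. Let $w=4\sqrt d\,\zeta(v)^4=g+4\sigma$, so that $|w|=4\sqrt d\,X$. Put
\[
\Lambda_r=\Im\bigl(S_r(4\delta)e^{-i\delta'}\bigr),\quad
P=16\sqrt d\,X,\quad E=\frac X{4.001\sqrt d},\quad
Y=\Bigl(\frac{dX'}{128X^3}\Bigr)^{1/4}.
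\]
Then $E>1$, $E^3/P\ge\gamma^2$ and $E^4/(2X)^2\ge\gamma^2$.

\emph{Step 1: integrality.} Since $w=\pm|w|e^{4i\delta}$,
\[
\Im\bigl(\tau P_r(w)\zeta(v)\overline{\zeta(v')}\bigr)=\pm|\tau|(XX')^{1/4}|w|^r\Lambda_r .
\]
By \eqref{pair} and Lemma \ref{hyp}, this number lies in $\Delta\Z$ for $r=0$ and in $2\Delta\Z$ for $r\ge1$. We have $|\tau|^4\le md^2/8$, because $m\ge8$ always and $m\ge46$ if $d=1$. So $2\Delta/|\tau|\ge(8/d)^{1/4}$. Also $(XX')^{1/4}=2XY(8/d)^{1/4}$. Therefore
\begin{equation}\label{low}
\Lambda_r\ne0\ \Longrightarrow\ 2XY|w|^r|\Lambda_r|\ge
\begin{cases}1/2,&r=0,\\1,&r\ge1.\end{cases}
\end{equation}
Since $\Lambda_0=\sin(\delta-\delta')\ne0$, we get $Y(1+X/X')\ge0.999$. So $Y>0.49$. This implies $X/X'=d/(128X^2Y^4)<10^{-4}$, and hence $Y>0.99$.

For $r\ge1$, Lemma \ref{hyp} gives $|\Lambda_r|\le|\delta|(4\delta)^{2r}+\frac124^r|\delta'|$. We have $|w|(4\delta)^2\le1/E$ and $X/X'=2d^2P^{-2}Y^{-4}$. So \eqref{low} gives
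\begin{equation}\label{key}
r\ge1,\ \Lambda_r\ne0\ \Longrightarrow\ 1.999\le YE^{-r}+d^2P^{r-2}Y^{-3}.
\end{equation}

\emph{Step 2: $\Lambda_1\ne0$.} We have $P_1(w)=2(g-\sigma)$. If $\Lambda_1=0$, then $\zeta(v')=z\tau(g-\sigma)\zeta(v)$ for some real $z$. Multiply by $\bar\tau\,\overline{\zeta(v)}/\lambda$ and take the coefficient of $\sqrt{-d}$. By \eqref{pair}, this shows that $h=z|\tau|^2q$ is an integer. Now $\tau^4$ is real, and the purely imaginary part of $(g+4\sigma)(g-\sigma)^4$ is $-4\sigma d(5g^2-d)$. So $|F(v')|=1$ reads
\[
h^4d\,|5g^2-d|=|\tau|^4q^4 .
\]
In each of the three cases for $\tau$, it follows that $5g^2-d$ divides $4dq^4$. But $5g^2-d=5mq^4-81d$ and $\gcd(q,d)=1$, so $\gcd(5g^2-d,q^4)$ divides $81$. Hence $5g^2-d$ divides $324d$. This is impossible, since $5g^2-d=d(80X^2-81)>324d$.

\emph{Step 3: choice of $r$.} Let $s\ge0$ be the least integer with $Y\le E^{s+1}$, and take $r=s+1$. We claim that
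\begin{equation}\label{claim}
\gamma^{2\max(s,1)}\le d/31,\qquad Y^4\le(d/31)(2X)^{2s}.
\end{equation}

Suppose that $\Lambda_r\ne0$. By \eqref{key}, and since $P>512\gamma d^{3/2}$,
\[
(0.99E^s)^3\le Y^3\le1.002\,d^2P^{s-1}\le\frac{\sqrt d}{500\gamma}P^s .
\]
So $\gamma^{2s+1}\le\sqrt d/400$, and squaring gives the first part of \eqref{claim}. The second part follows from the same display, because $P^{4/3}\le(2X)^2$ for $X\ge32d$.

Suppose that $\Lambda_r=0$. Then $s\ge1$ by Step 2. Lemma \ref{hyp} gives
\[
|\sin\delta'|=|R_r(4\delta)|/|S_r(4\delta)|\ge4^{-r-1}X^{-2r-1}.
\]
So $X'\le1.0001X(2X)^{2r}$, which gives the second part of \eqref{claim}. The first part then follows from $Y>E^s$ and $E^4/(2X)^2\ge\gamma^2$.

By \eqref{claim}, $X'=128X^3Y^4/d\le(2X)^{2s+3}$. Replace $s$ by $\max(s,1)$. Finally, $(48/32.1)^2\le\gamma^2\le d/31$ gives $d\ge70$ and $X<6d^{3/2}$.
\end{proof}

\begin{cor}\label{done}
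If $d=1$, then $N(F)\le4$.
\end{cor}

\begin{proof}
Among five solutions there are three of which no two are twins, say with $X_1\le X_2\le X_3$. We have $X_1=\lambda^2q(v_1)^2\ge\sqrt m/4>1.69$, so $\kappa(v_1,v_2)<22$. Lemma \ref{gap}(iii) gives $X_2/X_1\ge m^2/88>24$. Hence $\kappa<2$, and $X_2\ge2mX_1^3>48$. Proposition \ref{pade} for $v_2,v_3$ now gives $d\ge70$, a contradiction.
\end{proof}

\emph{From now on $d\ge2$, so there are no twins, and $N(F)\ge3$.}

\section{The logarithmic lattice}

Let $\Gamma\subset\R^2$ be the group generated by the differences $p-p'$ of the points attached to solutions.

\begin{lem}\label{lattice}
No three of the points $p$ are collinear. The group $\Gamma$ is a lattice of covolume $R\ge0.48L^2$, and each nonzero $(A,C)\in\Gamma$ has $|A|+|C|\ge L-0.046$. For three solutions on one side with $X_1<X_2<X_3$,
\begin{equation}\label{area}
R\le(T_2+T_3)(t_1+t_2+t_3).
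\end{equation}
\end{lem}

\begin{proof}
Suppose that three points are collinear. By \eqref{sinh} and Lemma \ref{pell}, we can number them so that at each step $\sinh|A_i|$ increases, and $\sinh|C_i|$ decreases, by a factor greater than $5.8$. By the symmetry between the sides we may assume that $v_2$ is even. Then so is $v_3$.

If $v_2,v_3$ are opposite, then $A_1$ lies between $A_2$ and $A_3$. So $|C_1|\le|C_2|$, a contradiction. If they have the same root, then $|A_1-A_2|\le2T_2\le|A_3-A_2|$ by Lemma \ref{gap}(ii). So $|C_1|\le2t_2+t_3$. Since $\sinh t_i\le1$, the addition formula gives
\[
\sinh|C_1|\le4\sinh t_2+3\sinh t_3<5\sinh|C_2|,
\]
again a contradiction.

Now take coordinates in which $v_0=(1,0)$ is a solution. The forms $\alpha$, $\beta$, $\alpha+\beta$, $\alpha-\beta$ are proportional to $x-\vartheta_ky$ for $k=1,2,3,4$ respectively, where the $\vartheta_k$ are conjugate algebraic integers. We have
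\[
|\vartheta_1-\vartheta_2|\,|\vartheta_3-\vartheta_4|=\frac{2\Delta}{|V(v_0)|}\cdot\frac{2\Delta}{|U(v_0)|}=2\sqrt{md}.
\]
For a solution $(x,y)$, the number $x-\vartheta_1y$ is a unit of $\Z[\vartheta_1]$. Hence every element of $\Gamma$ has the form
\begin{equation}\label{unit}
(A,C)=(\log|\omega_1/\omega_2|,\ \log|\omega_3/\omega_4|),
\end{equation}
where $\omega_1\in\Z[\vartheta_1]^\times$ and $\omega_k$ is its image under $\vartheta_1\mapsto\vartheta_k$.

The quotient $(\omega_1-\omega_2)/(\vartheta_1-\vartheta_2)$ is a symmetric integral polynomial in $\vartheta_1,\vartheta_2$. By Lemma \ref{arith}(iii) it is an integer of $\Q(\sqrt m)$, with conjugate $(\omega_3-\omega_4)/(\vartheta_3-\vartheta_4)$. If $(A,C)\ne0$, its norm is a nonzero integer. As $|\omega_1\omega_2\omega_3\omega_4|=1$, we get
\[
2\sqrt{md}\le|\omega_1-\omega_2|\,|\omega_3-\omega_4|\le4\cosh\frac A2\cosh\frac C2\le4\cosh\frac{|A|+|C|}2 .
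\]
Since $md\ge46$, this gives $|A|+|C|\ge2\operatorname{arcosh}(\sqrt{md}/2)\ge L-0.046$. So $\Gamma$ is discrete, and it has rank $2$ by the first part. Minkowski's convex body theorem gives $R\ge\frac12(L-0.046)^2\ge0.48L^2$.

Finally, $\det(p_2-p_1,p_3-p_1)$ is a nonzero integer multiple of $R$. Expanding it in the three small coordinates $\pm t_i$ gives \eqref{area}.
\end{proof}

\begin{prop}\label{three}
Let $v_1,v_2,v_3$ be on one side, with $X_1<X_2<X_3$ and $X_2\ge48d$. Put $\gamma=X_2/(32.1d)$. Then
\begin{equation}\label{TT}
T_2+T_3\le\frac{L^2-3L}{\log\gamma}+7L .
\end{equation}
Moreover $X_1<3$, and every solution other than $v_1$ has $X>3$.
\end{prop}

\begin{proof}
Apply Proposition \ref{pade} to $v_2,v_3$. By \eqref{T},
\[
T_2+T_3\le\log8+(2s+4)\bigl(\log(64.2d)+\log\gamma\bigr).
\]
As $m\ge8$, we have $\log(64.2d)\le L+2.1$ and $2s\log\gamma\le\log(d/31)\le L-5.5$. Since $s\ge1$, the right side is at most
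\[
\log 8+\frac{(L-5.5)(L+2.1)}{\log\gamma}+4(L+2.1)+3(L-5.5).
\]
This proves \eqref{TT}.

Since $\log\gamma>0.4$, we get $T_2+T_3\le2.5L^2$. So $t_1+t_2+t_3\ge0.192$ by Lemma \ref{lattice}. As $d\ge70$, we have $t_2+t_3<0.001$. If $X_1\ge3$, then \eqref{T} gives $t_1\le1/(3+2\sqrt2)<0.172$, a contradiction. Hence $X_1<3$. Any other solution has $X>md/48>3$ by \eqref{prod}.
\end{proof}

\begin{prop}\label{side}
Each side contains at most three solutions. If $m\ge300\sqrt d$, each side contains at most two.
\end{prop}

\begin{proof}
Suppose that one side contains four solutions, with $X_1<X_2<X_3<X_4$. By \eqref{ratio}, $X_2\ge3$. So Proposition \ref{three} for $v_2,v_3,v_4$ gives $X_3<48d$. By Lemma \ref{gap}(ii), $v_2$ and $v_3$ are opposite. Then $v_1$ has the same root as one of them, and the same lemma gives $X_1<1.1$. By \eqref{prod},
\[
X_2\ge\max(3,\ md/17.6).
\]
Apply Lemma \ref{gap}(i) to $v_2,v_3$. First $\kappa<1.081(4/3)^4<3.42$, so
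\[
\frac{X_3}{X_2}\ge\frac{16m}{3.42d}\cdot3\cdot\frac{md}{17.6}>50 .
\]
Hence $\kappa<1.2$, and
\[
X_3\ge\frac{16m}{1.2d}\cdot3\Bigl(\frac{md}{17.6}\Bigr)^2>0.12m^3d>48d .
\]
This is a contradiction.

Now let $m\ge300\sqrt d$, and suppose that one side contains three solutions, with $X_1<X_2<X_3$. By \eqref{prod} and \eqref{ratio}, $X_2^2\ge m(m-2)d/32>(48d)^2$. Propositions \ref{pade} and \ref{three} give $md/16\le X_1X_2<18d^{3/2}$. So $m<288\sqrt d$, a contradiction.
\end{proof}

Together with Corollary \ref{done}, this proves Theorem \ref{main}(c) and the bound $N(F)\le6$.

\section{Proof of Theorem \ref{main}(a)}

Suppose that each side contains three solutions. Let $v_1,v_2$ be the two with smallest $X$ on one side, and $v_3,v_4$ the two with smallest $X$ on the other. Number them so that
\[
X_1<X_2,\qquad X_3<X_4,\qquad X_1\le X_3 .
\]
Since $X_1\le X_3$, Proposition \ref{three} for the side of $v_3$ shows that $X_4<48d$.

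\subsection*{Step 1: $X_1$ is large}
We prove that
\begin{equation}\label{big}
X_1>66,\qquad mX_1>900,\qquad X_1^3>1600X_3 .
\end{equation}
As $v_1,v_3$ are on different sides and $|\delta_3|\le|\delta_1|$,
\[
2\sin^2(\theta_1-\theta_3)=1\pm\sin2(\delta_1-\delta_3)\le1+1/X_1 .
\]
Put $H=(X_1+1)^2/X_1$. Then \eqref{prod} gives
\begin{equation}\label{H}
HX_3\ge md/4 .
\end{equation}
Since $H\le(X_3+1)^2/X_3$, we get $X_3\ge\frac12\sqrt{46}-1>2.39$. By Lemma \ref{gap}(ii), $v_3$ and $v_4$ are opposite. Let $B,n,\kappa$ refer to this pair.

We have $\kappa<1.134(4/3)^4<3.6$, and $X_3^2\ge md/16$ by \eqref{prod}. So Lemma \ref{gap}(i) gives
\begin{equation}\label{17}
X_4/X_3\ge m^2/3.6>17 .
\end{equation}
Hence $\kappa<1.43$. Using Lemma \ref{gap}(i) again, and then \eqref{H},
\[
mB^4X_3^3\le3\cdot1.43\,d^2\le48\cdot1.43\,H^2X_3^2/m^2 .
\]
Thus
\begin{equation}\label{mu}
H^2>\mu X_3,\qquad\text{where }\mu=m^3B^4/69 .
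\end{equation}

\emph{Case 1: $m\ge17$ or $|B|\ge2$.} Here $\mu>71$, so $H>13$ and $X_1>10$. Then $H^2\le X_1(X_1+5)$, and \eqref{mu} gives $X_1>\mu-5>66$. If $|B|\ge2$, it gives $X_1>113$. In both situations $mX_1>900$. Also $X_1^2>\frac{66}{71}H^2>66X_3$. So \eqref{big} holds.

\emph{Case 2: $m\in\{8,12\}$ and $|B|=1$.} By Lemma \ref{arith}(i) and \eqref{pair}, $1+dn^2$ is even, so $n$ is odd. By \eqref{ratio} and \eqref{17}, $|n|\ne1$. Equation \eqref{pelleq} becomes the Pell equation $k^2-(m/4)n^2=\varepsilon_3\varepsilon_4$, with $k\in\Z$.

If $m=12$, then $|n|\in\{1,4,15,\dots\}$, so $|n|\ge15$. If $m=8$, then $|n|\in\{1,2,5,12,29,\dots\}$, and $|n|=5$ requires $\varepsilon_3\varepsilon_4=-1$. But if $5\mid n$, then $v_4$ is a nonzero multiple of $v_3$ modulo $5$, so $F(v_4)\equiv F(v_3)\pmod5$. Thus $|n|\ge29$ when $m=8$.

By \eqref{prod} and $X_4<48d$, we have $X_3>mn^4/768$. With \eqref{mu} and $X_1\ge H-3$, this gives
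\[
\begin{array}{llll}
m=8:&\mu>7.4,&X_3>7367,&X_1>230,\\
m=12:&\mu>25,&X_3>791,&X_1>137 .
\end{array}
\]
In both rows $X_1^3>0.97X_1H^2>0.97\mu X_1X_3>1600X_3$. So \eqref{big} holds.

Now Proposition \ref{three} for the side of $v_1$ gives $X_2<48d$. By Lemma \ref{gap}(ii), $v_1$ and $v_2$ are opposite.

\subsection*{Step 2: the four solutions are harmonic}
Put $x_i=|\delta_i|$ and $n_{ik}=n(v_i,v_k)$. By \eqref{ratio}, \eqref{big} and \eqref{17},
\[
x_1\le\frac{1.0001}{4X_1}<0.004,\qquad x_2\le\frac{x_1}3,\qquad x_3\le x_1,\qquad x_4\le\frac{x_1}{17}.
\]
Consider the integer $\Phi=n_{13}n_{24}+n_{14}n_{23}$. By \eqref{pair}, $\Phi=(X_1X_2X_3X_4)^{1/4}\Delta^{-2}S$, where
\begin{align*}
S&=\cos(\theta_1-\theta_2)\cos(\theta_3-\theta_4)-\cos(\theta_1+\theta_2-\theta_3-\theta_4)\\
&=\pm\sin(\delta_1-\delta_2)\sin(\delta_3-\delta_4)\pm\sin(\delta_1+\delta_2-\delta_3-\delta_4).
\end{align*}
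The product of sines has absolute value at most $\frac43\cdot\frac{18}{17}x_1^2<1.412x_1^2$. So
\[
|S|\le\bigl(\tfrac43+\tfrac{18}{17}\bigr)x_1+1.412x_1^2<0.6/X_1 .
\]
Both $X_2/\Delta^4$ and $X_4/\Delta^4$ are less than $768/m\le96$. By \eqref{big},
\[
\Phi^4\le96^2\cdot0.6^4\,X_3/X_1^3<1200/1600 .
\]
Hence $\Phi=0$, and $S=0$.

\subsection*{Step 3: a contradiction}
From $S=0$ we get $|\delta_1+\delta_2-\delta_3-\delta_4|\le1.42x_1^2$. So $x_1-x_3\le x_2+x_4+1.42x_1^2$. Dividing by $x_1$ and using $x_i/x_1\le X_1/X_i$ gives
\begin{equation}\label{close}
1-\frac{X_1}{X_3}\le\frac{X_1}{X_2}+\frac{X_1}{X_4}+\frac{0.36}{X_1}.
\end{equation}
The right side is at most $\frac13+\frac1{17}+\frac{0.36}{66}<0.4$. So $X_1>0.6X_3$, and \eqref{H} gives
\[
X_1^2>0.6\,(66/67)^2\,md/4>md/7 .
\]
Apply Lemma \ref{gap}(i) to the pairs $v_1,v_2$ and $v_3,v_4$, for which $\kappa<3.17$. It shows that $X_2/X_1$ and $X_4/X_3$ exceed $16m^2/(7\cdot3.17)>46$. So in fact $\kappa<1.1$ for both pairs. Choose $k\in\{2,4\}$ with $X_k=\min(X_2,X_4)$. Lemma \ref{gap}(i) and \eqref{close} now give
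\begin{equation}\label{fin}
X_k\ge\frac{16m}{1.1d}X_1^3,\qquad
1-\frac{X_1}{X_3}\le\frac{2X_1}{X_k}+\frac{0.36}{X_1}<0.05 .
\end{equation}

Define
\[
\Psi=n_{12}^2-2n_{32}^2\ \text{ if }k=2,\qquad \Psi=2n_{14}^2-n_{34}^2\ \text{ if }k=4 .
\]
This is a nonzero integer, because $\sqrt2$ is irrational. For $i\in\{1,3\}$, we have $\sin^2(\theta_i-\theta_k)=1-\sin^2(\delta_i-\delta_k)$ if $v_i$ is opposite to $v_k$. Otherwise $2\sin^2(\theta_i-\theta_k)=1\pm\sin2(\delta_i-\delta_k)$. Therefore
\[
\Psi=\frac{\sqrt{X_k}}{\Delta^2}\Bigl(\sqrt{X_1}\,(1+e_1)-\sqrt{X_3}\,(1+e_3)\Bigr),
\]
where
\[
|e_1|+|e_3|\le2(x_1+x_k)+(x_1+x_k)^2<0.52/X_1 .
\]
By \eqref{fin}, $\sqrt{X_3}<1.026\sqrt{X_1}$ and $1-\sqrt{X_1/X_3}\le(1-X_1/X_3)/1.97$. Using \eqref{fin}, $X_k<48d$ and $mX_1>900$, we obtain
\begin{align*}
|\Psi|&\le\frac{\sqrt{X_1X_k}}{\Delta^2}\Bigl(\frac{1.05X_1}{X_k}+\frac{0.73}{X_1}\Bigr)
=1.05\sqrt{\frac{16X_1^3}{mdX_k}}+0.73\sqrt{\frac{16X_k}{mdX_1}}\\
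&\le\frac{1.05\sqrt{1.1}}m+0.73\sqrt{\frac{768}{900}}<0.14+0.68<1 .
\end{align*}
This contradiction proves Theorem \ref{main}(a). \qed

\section{Proof of Theorem \ref{main}(b)}

We use the following consequence of the theorem of Baker and W\"ustholz \cite{BW}. Let $\eta_1,\dots,\eta_l$, with $l\le3$, be positive real algebraic numbers of bounded degree. Let $h_i\ge\max(h(\eta_i),|\log\eta_i|,1)$, where $h$ is the absolute logarithmic height. Let $k_i$ be integers with $|k_i|\le K$, where $K\ge3$. If $\Lambda=\sum k_i\log\eta_i\neq0$, then
\begin{equation}\label{baker}
\log|\Lambda|\ge-c_0\,h_1\cdots h_l\log K,
\end{equation}
where $c_0$ is effective and depends only on the degree bound. All implied constants below are absolute and effective.

Suppose that $F$ has five solutions and that $L$ is large. By Proposition \ref{side} we may assume that $v_1,v_2,v_3$ are even with $X_1<X_2<X_3$, and that $v_4,v_5$ are odd with $X_4<X_5$. Proposition \ref{pade} gives $X_2,X_4\ll d^{3/2}$. So $p_1,p_2,p_4$ have length $O(L)$. They are not collinear, so $R\ll L^2$.

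\subsection*{Step 1: an upper bound for all solutions}
Take a reduced basis $b_1,b_2$ of $\Gamma$. Then $|b_1||b_2|\ll R$, and $|b_i|\gg L$ by Lemma \ref{lattice}. By \eqref{unit}, each coordinate of $b_i$ is $\log|\eta|$ for a unit $\eta$ whose conjugates lie among $(\omega_1/\omega_2)^{\pm1}$ and $(\omega_3/\omega_4)^{\pm1}$. Hence $h(\eta)\le|b_i|$.

The coordinates of $p_1$ are $\log|\cot\theta_1|$ and $\log|\cot(\theta_1-\pi/4)|$. We have $e^{8i\theta_1}=w/\bar w$, where $w=g(v_1)\pm4\sqrt{-d}$ and $|w|=4\sqrt d\,X_1$. So both cotangents have bounded degree and height $O(L)$.

For any solution we can write $p=p_1+k_1b_1+k_2b_2$ with integers $k_i\ll T$. One coordinate of $p$ is $\pm t$, and $0<t\ll e^{-T}$. Applying \eqref{baker} to that coordinate gives $T\ll RL\log(T+2)$. Therefore
\begin{equation}\label{upper}
T_i\ll RL\log L\ll L^3\log L\qquad(1\le i\le5).
\end{equation}

\subsection*{Step 2: $X_1$ and $m$ are small}
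By \eqref{area}, $R\le6T_3/X_1$. So \eqref{upper} gives $X_1\ll L\log L$.

Next, $X_2\ll d$. Indeed, if $X_2\ge48d$, then Lemma \ref{lattice} and \eqref{TT} give $0.48L^2\le3(L^2/\log\gamma+7L)$, so $\gamma=X_2/(32.1d)$ is bounded. Now \eqref{prod} gives
\[
m\ll L\log L,\qquad t_i\le1/X_i\ll e^{-L/2}\quad(2\le i\le5).
\]
Let $\eta_0>1$ be the fundamental unit of $\Q(\sqrt m)$. The standard bound from the class number formula gives
\begin{equation}\label{reg}
\log\eta_0\ll\sqrt m\,\log m\ll L^{2/3}.
\end{equation}

\subsection*{Step 3: a small linear form in $\log2$ and $\log\eta_0$}
Write $\xi\approx\xi'$ if $\xi-\xi'=O(L^{10}e^{-L/2})$. By \eqref{sinh},
\[
T_i=\log\bigl(4U(v_i)^2\bigr)+O(e^{-L})\ \ (i=2,3),\qquad
T_i=-\log\bigl(U(v_i)^2\bigr)+O(e^{-L})\ \ (i=4,5).
\]
The ratios $U(v_i)/U(v_k)$ are units of $\Q(\sqrt m)$. Hence each of
\begin{equation}\label{mult}
T_3-T_2,\qquad T_5-T_4,\qquad T_2+T_4-\log4
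\end{equation}
is within $O(e^{-L})$ of $\Z\log\eta_0$.

By \eqref{T} and \eqref{ratio}, both $T_3-T_2$ and $T_5-T_4$ are at least $\log(3/2)$. Since $t_2,\dots,t_5$ are $O(e^{-L/2})$, the vectors $p_3-p_2$ and $p_5-p_4$ are linearly independent. Apply Cramer's rule in $\Gamma$, using \eqref{upper} and $R\gg L^2$. It gives integers $N\ne0$, $N'$, $N''$, all $O(L^5)$, with
\[
N(p_4-p_2)=N'(p_3-p_2)+N''(p_5-p_4).
\]
The first coordinates give $(N-N')A_2+N'A_3=O(L^5e^{-L/2})$. As $A_2=\pm T_2$ and $A_3=\pm T_3$, we can rewrite this as
\[
MT_2+M_1(T_3-T_2)=O(L^5e^{-L/2}),
\]
with integers $M,M_1\ll L^5$ that are not both zero. Since $T_3-T_2\ge\log(3/2)$, we must have $M\ne0$. In the same way the second coordinates give
\[
M'T_4+M_1'(T_5-T_4)=O(L^5e^{-L/2}),
\]
with integers $M',M_1'\ll L^5$ and $M'\ne0$.

Multiply the first relation by $M'$ and the second by $M$, add them, and use \eqref{mult}. We find an integer $k\ll L^{10}$ such that
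\[
\Lambda:=2MM'\log2-k\log\eta_0\approx0 .
\]
Since $MM'\neq0$ and $2$ is not a unit, $\Lambda\ne0$. By \eqref{baker} and \eqref{reg},
\[
\log|\Lambda|\ge-O(L^{2/3}\log L).
\]
But $\Lambda\approx0$ gives $\log|\Lambda|\le-L/2+O(\log L)$. So $L$ is effectively bounded. As $I=3e^L$, this proves Theorem \ref{main}(b). \qed

\end{document}
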